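\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\RS}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\FS}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\NS}{\mathcal{N}}
\newcommand{\Ce}{\mathcal{C}_\epsilon}
\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\DP}{\m{DP}}
\newcommand{\DG}{\m{DG}}
\newcommand{\dht}{\m{dh}}
\newcommand{\dpt}{\m{dp}}
\newcommand{\Dc}{\m{dc}}
\newcommand{\rk}{\m{rk}}
\newcommand{\calls}{\rightsquigarrow}
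\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A Direct Analysis of the Derivational Complexity\\
Induced by the Dependency Pair Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moser and Schnabl proved that the dependency pair method, also when refined by
argument filtering, usable rules or dependency graphs, induces a derivational
complexity that is primitive recursive in that of the base technique. For the
basic method they obtained a triple exponential bound and conjectured a double
exponential one. We derive all of these upper bounds from one short lemma, which
compares the derivation height of a term with those of its arguments. The same
argument proves the conjecture.
\end{abstract}

\section{Introduction}

Following Hofbauer and Lautemann~\cite{HL89}, the strength of a termination
method can be measured by the length of the derivations that it admits. The
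\emph{derivational complexity} $\Dc_\RS(n)$ of a terminating term rewrite system
(TRS) $\RS$ is the length of a longest derivation from a term of size at most
$n$. For the classical direct methods its possible growth is well understood,
see~\cite{H92,L01,W95}. The dependency pair method of Arts and Giesl~\cite{AG00}
is not a direct method. It passes a transformed problem to a \emph{base
technique}, and this technique only limits the length of chains of dependency
pairs. Derivations may be far longer than chains.

\begin{example}[\cite{MS11}]\label{ex:intro}
Let $\RS_1$ consist of the two rules
\[
\m d(\m s(x))\to\m s(\m d(\m d(x))) \qquad\qquad \m d(x)\to\m p(x,x)\;.
\]
The chains of $\RS_1$ have linear length, whereas $\Dc_{\RS_1}$ is double
exponential (see Example~\ref{ex:lower}).
\end{example}

How large this gap can be was investigated by Moser and Schnabl~\cite{MS11}.
Let $f$ be the bound that the base technique provides on the number of
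dependency pair steps. We give new proofs of the following results.
\begin{enumerate}[(1)]
\item For the basic method, with or without argument filtering,
$\Dc_\RS(n)\le 2^{n\cdot 2^{D\cdot(f(n)+1)}}$ for a constant $D$. For string
rewriting, $\Dc_\RS(n)\le n\cdot 2^{D\cdot(f(n)+1)}$.
\item With usable rules, $\Dc_\RS(n)$ is bounded by the $n$-fold iterate of a
function that is elementary in~$f$.
\item With dependency graphs, $\Dc_\RS$ is primitive recursive in $f$, and this
is essentially optimal.
\end{enumerate}
Results (2) and (3) and the bound for strings are theorems of~\cite{MS11}. The
first bound in (1) has one exponential fewer than the theorem
in~\cite[Section~5]{MS11}. It confirms the conjecture made there, of which we
know no earlier proof, and it matches Example~\ref{ex:intro}. We also find that
(3) remains true if the two refinements are combined.

The proofs in~\cite{MS11} rely on two separate constructions. For the basic
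method, positions are traced through a derivation and collected in a
\emph{progenitor graph}. This bounds the depth of the reducts, then their size,
and finally their number. For dependency graphs, $\RS$ is simulated by a TRS with
twelve rule schemata, which is in turn interpreted in a fast growing hierarchy.
The sequel~\cite{MS11b} obtains multiply recursive bounds for the dependency pair
framework, again by a simulating TRS.

We need neither construction. Call a term \emph{controlled} by a function $F$ if
its derivation height is at most $F$ of the largest derivation height of its
arguments. (For convenience, passing to an argument will also count as a step.)
Suppose that $F$ controls all terms that $t$ reaches by one dependency pair step.
A longest derivation from $t$ first rewrites the arguments and then produces an
instance of a right-hand side. That instance is obtained from subterms of the
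rewritten arguments by adding boundedly many layers of terms controlled by $F$.
Hence a fixed iterate $F^K$ controls $t$. Starting from a linear function and
repeating this $f(n)$ times gives (1). Results (2) and (3) come from the same
induction.

Several of the ingredients are known. The case analysis just described is a
quantitative form of the minimal counterexample argument in~\cite{AG00}, and the
relation on which we induct is standard in soundness proofs for dependency pairs,
see for instance~\cite{BGH19}. Reading bounds off a well-foundedness proof goes
back to Buchholz's treatment of path orders~\cite{B95}, which
Powell~\cite{P17} extended to abstract termination principles. Iterating a
function along the depth of a right-hand side is familiar from Hofbauer's
analysis of the multiset path order~\cite{H92}. The interpretation in
Section~\ref{sec:ur} is a variant of the one in~\cite{GTSF06,HM07}. Its use for
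complexity bounds, the ranks in Section~\ref{sec:dg}, and the lower bound
examples are taken from~\cite{MS11}. All upper bounds are proved here from the
definitions.

Sections~\ref{sec:prel} and~\ref{sec:dp} fix the notation, and
Section~\ref{sec:control} contains the main lemma. Result (1) is derived in
Sections~\ref{sec:basic} and~\ref{sec:srs}, result (2) in Section~\ref{sec:ur},
and result (3) in Section~\ref{sec:dg}. Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prel}

Our terminology for rewriting is that of~\cite{BN98}. Throughout, $\RS$ is a
finite terminating TRS over a finite signature $\FS$. In each rule $l\to r$, the
term $l$ is not a variable and contains all variables of $r$. The root symbols of
left-hand sides are \emph{defined}, and the other symbols are
\emph{constructors}. The terms $t_1,\dots,t_n$ are the \emph{arguments} of
$\m f(t_1,\dots,t_n)$. We write $|t|$ for the size of $t$ and $\dpt(t)$ for its
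depth, which is $0$ for variables and constants.

For sets of rules $\PP$ and $\QQ$, the relation $\to_{\PP/\QQ}$ is
$\to_\QQ^*\cdot\to_\PP\cdot\to_\QQ^*$. The \emph{derivation height}
$\dht(t,\to)$ is the supremum of the lengths of all $\to$-sequences from $t$, and
\[
\Dc_\RS(n):=\max\{\dht(t,\to_\RS)\mid |t|\le n\}\;.
\]
The maximum of the empty set is $0$, and $F^p$ is the $p$-fold iterate of a
function $F$.

A function is \emph{primitive recursive in $f$} if it is obtained from $f$ and
the initial functions by composition and primitive recursion. It is
\emph{elementary in $f$} if it is obtained from $f$ and the elementary functions
by composition, bounded sums and bounded products. If $\Dc_\RS$ is bounded by a
function that is primitive recursive in $f$, then $\Dc_\RS$ is itself primitive
recursive in $f$: one searches through all derivations up to the given length,
starting from the finitely many terms of size at most $n$ (up to renaming).

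\section{Dependency Pair Method}\label{sec:dp}

The notions in this section are from~\cite{AG00,GTSF06,HM07}. For
$t=\m f(t_1,\dots,t_n)$ let $t^\sharp:=\m f^\sharp(t_1,\dots,t_n)$, where
$\m f^\sharp$ is a fresh \emph{marked} symbol. For a variable let $x^\sharp:=x$.
The set $\DP(\RS)$ of \emph{dependency pairs} consists of all
$l^\sharp\to u^\sharp$ such that $l\to r$ is a rule of $\RS$, and $u$ is a
subterm of $r$ that has a defined root and is not a proper subterm of $l$. For
$\PP\subseteq\DP(\RS)$ and a term $t$ over $\FS$ we put
\[
h_\PP(t):=\dht(t^\sharp,\to_{\PP/\RS})\qquad\text{and}\qquad
h(t):=h_{\DP(\RS)}(t)\;.
\]
In a derivation from $t^\sharp$, all $\PP$-steps take place at the root and all
$\RS$-steps below it.

The \emph{usable symbols} of $\PP$ form the least set of defined symbols that
contains those occurring in right-hand sides of $\PP$ and, together with the root
of $l$, those occurring in $r$, for each rule $l\to r$ of $\RS$. The set
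$\U(\PP)$ of \emph{usable rules} consists of the rules of $\RS$ whose left-hand
side has a usable root. The system $\Ce$ has the rules $\m c(x,y)\to x$ and
$\m c(x,y)\to y$, for a fresh symbol $\m c$.

The \emph{dependency graph} $\DG(\RS)$ has the node set $\DP(\RS)$. There is an
edge from $v\to w$ to $v'\to w'$ if $w\sigma\to_\RS^* v'\tau$ for some
substitutions $\sigma,\tau$. A strongly connected component (SCC) is
\emph{trivial} if it is a single node without a loop. For such a component $\PP$
we have $h_\PP(t)\le1$, as two $\PP$-steps would exhibit a loop.

\begin{remark}\label{rem:af}
An \emph{argument filtering} $\pi$ specifies for each symbol either that some of
its arguments are deleted, or that it is replaced by one of its arguments. It
maps a root step with a dependency pair to one step with the filtered pair, and
any other rewrite step to at most one step with the filtered rule. Thus for
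$\QQ=\RS$ and for $\QQ=\U(\PP)\cup\Ce$,
\[
\dht(t^\sharp,\to_{\PP/\QQ})\le\dht(\pi(t^\sharp),\to_{\pi(\PP)/\pi(\QQ)})\;.
\]
Our theorems only assume upper bounds on the left-hand side. They therefore hold
as well if $f$ bounds the derivation heights of the filtered system.
\end{remark}

Only in the examples do we use the following termination
criterion~\cite{AG00}. Suppose that for each nontrivial SCC $\PP$ the symbols of
a finite TRS can be interpreted by weakly increasing functions on $\N$, such that
all rules decrease weakly and all pairs in $\PP$ decrease strictly. Then the TRS
terminates. Clearly, $h_\PP(t)$ is then at most the value of $t^\sharp$ when all
variables are set to $0$.

\section{Calls and Control}\label{sec:control}

\begin{notation}
Let $a\ge1$ be the maximal arity in $\FS$ (or $1$ if there are only constants),
and let $C\ge1$ be such that $\dpt(r)<C$ for all rules $l\to r$ of $\RS$. We set
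\[
K:=C+1\qquad\text{and}\qquad E(x):=a\cdot x+1\;.
\]
\end{notation}

Write $t\Rightarrow s$ if $t\to_\RS s$ or $s$ is an argument of $t$. By putting
the discarded contexts back, the rewrite steps of a $\Rightarrow$-sequence can be
joined to an $\RS$-derivation. So such a sequence has finitely many rewrite
steps, and hence is finite. As $\Rightarrow$ is also finitely branching,
\[
\mu(t):=\dht(t,\Rightarrow)\qquad\text{and}\qquad
\nu(t):=\max\{\mu(s)\mid s\text{ is an argument of }t\}
\]
are natural numbers. Both $\dht(t,\to_\RS)$ and $\dpt(t)$ are at most $\mu(t)$,
and $\mu(s)\le\nu(t)$ for all proper subterms $s$ of $t$. Moreover $h_\PP(t)$ is
finite, since erasing the marks turns each step from $t^\sharp$ onwards into at
least one $\Rightarrow$-step.

\begin{definition}
A term $t$ \emph{calls} $s$ \emph{via} the dependency pair $l^\sharp\to u^\sharp$,
written $t\calls s$, if for some substitution $\sigma$ the term $t$ rewrites to
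$l\sigma$ by zero or more steps below the root, and $s=u\sigma$.
\end{definition}

In this situation $t^\sharp\to_\RS^* l^\sharp\sigma\to_{\DP(\RS)}s^\sharp$.
Therefore
\begin{equation}\label{eq:call}
h_\PP(s)<h_\PP(t)\qquad\text{whenever $t\calls s$ via a pair in $\PP$}\;.
\end{equation}

\begin{definition}
A function $F\colon\N\to\N$ is \emph{admissible} if it is strictly increasing and
$F(x)\ge E(x)$ for all $x$. It \emph{controls} the term $t$ if
$\mu(t)\le F(\nu(t))$.
\end{definition}

For an admissible $F$ we have $F(x)>x$ and $F(x)+j\le F(x+j)$. Its iterates
$F^p$ with $p\ge1$ are admissible, and they increase with $p$.

\begin{lemma}[Main lemma]\label{lem:main}
If an admissible function $F$ controls every term called by $t$, then $F^K$
controls $t$.
\end{lemma}

\begin{proof}
Take a longest $\Rightarrow$-sequence from $t$. Suppose that it begins with
exactly $j\ge0$ rewrite steps below the root, and that these lead to $t'$. Each
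of them lowers the sum of the $\mu$-values of the arguments by at least one. This
sum starts at no more than $a\cdot\nu(t)$ and ends at no less than $\nu(t')$.
Thus
\begin{equation}\label{eq:args}
j+1+\nu(t')\le E(\nu(t))\;.
\end{equation}
If the sequence stops at $t'$ or passes to an argument of $t'$, then
$\mu(t)\le j+1+\nu(t')$. So $E$, and with it $F^K$, controls $t$. We have not yet
used the hypothesis on $t$, and hence we have also shown that \emph{$E$ controls
every term whose root is a constructor}.

Otherwise the next step is a root step $t'=l\sigma\to r\sigma$, and
$\mu(t)=j+1+\mu(r\sigma)$. Let $y:=\nu(t')$. We show by induction on $u$ that
\[
\mu(u\sigma)\le F^{\dpt(u)+1}(y)\qquad\text{for all subterms $u$ of $r$}\;.
\]
If $u$ is a proper subterm of $l$, then $\mu(u\sigma)\le y$. This covers all
variables. For any other $u$, the function $F$ controls $u\sigma$, because either
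the root of $u$ is a constructor, or it is defined and $t\calls u\sigma$. The
induction hypothesis gives $\nu(u\sigma)\le F^{\dpt(u)}(y)$, and the claim
follows. Taking $u=r$ and using~\eqref{eq:args}, we obtain
\[
\mu(t)\le j+1+F^C(y)\le F^C(j+1+y)\le F^C(E(\nu(t)))\le F^K(\nu(t))\;.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:dc}
If an admissible function $F$ controls all terms of size at most $n$, then
$\Dc_\RS(n)\le F^n(0)$.
\end{lemma}

\begin{proof}
We have $\mu(t)\le F^{|t|}(0)$ whenever $|t|\le n$. Indeed,
$\nu(t)\le F^{|t|-1}(0)$ by induction on $|t|$, and $F$ controls $t$.
\end{proof}

\section{Dependency Pairs and Complexity}\label{sec:basic}

\begin{lemma}\label{lem:basic}
Every term $t$ is controlled by $E^{K^{h(t)+1}}$.
\end{lemma}

\begin{proof}
We use induction on $h(t)$. If $t\calls s$, then $h(s)+1\le h(t)$
by~\eqref{eq:call}. Hence $E^{K^{h(t)}}$ controls every term called by $t$, and
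Lemma~\ref{lem:main} applies.
\end{proof}

\begin{theorem}\label{thm:basic}
Let $f$ be weakly increasing with $\dht(t^\sharp,\to_{\DP(\RS)/\RS})\le f(|t|)$
for all terms $t$. Then
\[
\Dc_\RS(n)\le(a+1)^{n\cdot K^{f(n)+1}}\;.
\]
In particular $\Dc_\RS(n)\le2^{n\cdot2^{D\cdot(f(n)+1)}}$ for a constant $D$ that
depends only on $\RS$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:basic}, $E^{K^{f(n)+1}}$ controls all terms of size at most
$n$. Lemma~\ref{lem:dc} yields
\begin{equation}\label{eq:geom}
\Dc_\RS(n)\le E^p(0)=1+a+\dots+a^{p-1}\;,\qquad
\text{where }p=n\cdot K^{f(n)+1}\;.
\end{equation}
The sum is at most $(a+1)^p\le2^{a\cdot p}$, so any $D$ with $2^D\ge a\cdot K$
will do.
\end{proof}

The least admissible choice of the bound $f$ is the \emph{dependency pair
complexity} of~\cite{MS11}. So Theorem~\ref{thm:basic} implies the bound
$2^{2^{n\cdot2^{D\cdot(f(n)+2)}}}$ proved there and removes its outer
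exponential. By Remark~\ref{rem:af} it also covers argument filterings. No
further exponential can be removed.

\begin{example}[continued from Example~\ref{ex:intro}]\label{ex:lower}
The dependency pairs of $\RS_1$ are
$\m d^\sharp(\m s(x))\to\m d^\sharp(\m d(x))$ and
$\m d^\sharp(\m s(x))\to\m d^\sharp(x)$. Interpret $\m s$ as the successor,
$\m d$ and $\m d^\sharp$ as the identity, and $\m p$ and a constant $\m e$ as
zero. This shows that $\RS_1$ terminates and that $h(t)\le|t|$. The first rule
rewrites $\m d^m(\m s(x))$ to $\m s(\m d^{2m}(x))$ in $m$ steps. Thus it rewrites
$\m d(\m s^n(\m e))$ to $\m s^n(\m d^{2^n}(\m e))$ in $2^n-1$ steps. The second
rule, applied outermost, admits $2^m-1$ steps from $\m d^m(\m e)$. Hence
$\Dc_{\RS_1}(n+2)\ge2^{2^n}-1$.
\end{example}

\section{String Rewriting}\label{sec:srs}

String rewriting needs no argument of its own.

\begin{theorem}\label{thm:srs}
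Let $f$ be as in Theorem~\ref{thm:basic}, and let all symbols of $\FS$ be unary
or nullary. Then $\Dc_\RS(n)\le n\cdot K^{f(n)+1}$.
\end{theorem}

\begin{proof}
This is~\eqref{eq:geom} for $a=1$.
\end{proof}

The first rule of $\RS_1$, taken alone, shows that the exponential is necessary.

\section{Usable Rules}\label{sec:ur}

The base technique now bounds dependency pair steps relative to the usable rules
and $\Ce$ only. To apply Lemma~\ref{lem:basic}, we turn this into a bound on
$h(t)$ in terms of $\nu(t)$.

\begin{notation}
Let $b$ be the number of rules of $\RS$. We define the increasing elementary
functions
\[
B(x):=1+a+2b\cdot E^{x+1}(0)\qquad\text{and}\qquad S(x):=B(x)^{x+1}\;.
\]
\end{notation}

An induction on $t$ shows that $|t|\le E^{\dpt(t)+1}(0)$. As
$\dpt(t)\le\mu(t)$ and $\dpt(t)\le\nu(t)+1$, this gives
\begin{equation}\label{eq:size}
|t|\le E^{\mu(t)+1}(0)\qquad\text{and}\qquad|t|\le E^{\nu(t)+2}(0)\;.
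\end{equation}

\begin{lemma}\label{lem:ur}
Let $\PP\subseteq\DP(\RS)$ and $\QQ:=\U(\PP)\cup\Ce$. For every term $t$ over
$\FS$ there is a term $\bar t$ over $\FS\cup\{\m c\}$ with
$h_\PP(t)\le\dht(\bar t^{\,\sharp},\to_{\PP/\QQ})$ and $|\bar t|\le S(\nu(t))$.
\end{lemma}

\begin{proof}
Let $\NS$ be the set of defined symbols that are not usable. No right-hand side
of $\PP\cup\U(\PP)$ contains a symbol from $\NS$. We define $\bar t$ and $I(t)$
by recursion on $\mu(t)$. For a variable, $\bar t:=I(t):=t$. For
$t=\m f(t_1,\dots,t_n)$, let $s_1,\dots,s_p$ list the one-step $\RS$-reducts of
$t$, and put
\[
\bar t:=\m f(I(t_1),\dots,I(t_n))\;,\qquad
I(t):=\begin{cases}
\bar t&\text{if }\m f\notin\NS\;,\\
\m c(I(s_1),\m c(I(s_2),\dots,\m c(I(s_p),\bar t)\dots))&\text{if }\m f\in\NS\;.
\end{cases}
\]
For marked terms let $I(t^\sharp):=\bar t^{\,\sharp}$.

\emph{Simulation.} Let $\sigma_I(x):=I(x\sigma)$. Since
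$I(t)\to_{\Ce}^*\bar t$, an induction on $v$ shows that
$I(v\sigma)\to_{\Ce}^*v\sigma_I$, and that $I(v\sigma)=v\sigma_I$ if $v$ has no
symbol from $\NS$. So for each $v\to w$ in $\PP\cup\U(\PP)$,
\begin{equation}\label{eq:sim}
I(v\sigma)\to_{\Ce}^*v\sigma_I\to w\sigma_I=I(w\sigma)\;.
\end{equation}
Next, $t\to_\RS s$ implies $I(t)\to_\QQ^*I(s)$, by induction on $t$, which may be
marked. If the root of $t$ is in $\NS$, then $\Ce$ selects $I(s)$ from $I(t)$. If
it is not, then a step at the root uses a usable rule and~\eqref{eq:sim} applies,
while a step in an argument is covered by the induction hypothesis. Thus $I$ maps
a $\PP/\RS$-derivation from $t^\sharp$ to a $\PP/\QQ$-derivation of the same
length from $\bar t^{\,\sharp}$.

\emph{Size.} Fix $x$. We claim that $|I(s)|\le B(x)^{\mu(s)}$ whenever
$\mu(s)\le x$. If $\mu(s)=0$, then $s$ has neither arguments nor reducts, and
$|I(s)|=1$. Otherwise, $s$ has $p\le b\cdot|s|\le b\cdot E^{x+1}(0)$ reducts,
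by~\eqref{eq:size}. The term $I(s)$ consists of at most $1+p$ symbols and at most
$a+p$ terms $I(s')$ with $s\Rightarrow s'$. By induction on $\mu(s)$, its size is
at most $(1+a+2p)\cdot B(x)^{\mu(s)-1}\le B(x)^{\mu(s)}$. Applying the claim to
the arguments of $t$ with $x=\nu(t)$, we get
$|\bar t|\le1+a\cdot B(x)^x\le S(x)$.
\end{proof}

In the next theorem, the bound $f$ has to hold for terms containing $\m c$. The
same is required in~\cite[Section~7]{MS11}, where $f$ is applied to interpreted
terms.

\begin{theorem}\label{thm:ur}
Let $f$ be weakly increasing with
$\dht(t^\sharp,\to_{\DP(\RS)/(\U(\DP(\RS))\cup\Ce)})\le f(|t|)$ for all terms $t$
over $\FS\cup\{\m c\}$. Then $\Dc_\RS(n)\le H^n(0)$ for a function $H$ that is
elementary in $f$. In particular, $\Dc_\RS$ is primitive recursive in $f$.
\end{theorem}

\begin{proof}
Let $H(x):=E^{K^{f(S(x))+1}}(x)$. This function is admissible, and it is
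elementary in $f$ because $E^p(x)=a^p\cdot x+\sum_{i<p}a^i$. By
Lemma~\ref{lem:ur} we have $h(t)\le f(S(\nu(t)))$. Hence $H$ controls every term
by Lemma~\ref{lem:basic}, and Lemma~\ref{lem:dc} completes the proof.
\end{proof}

\section{Dependency Graphs}\label{sec:dg}

Here the base technique bounds the steps within each SCC separately. We repeat
the induction of Lemma~\ref{lem:basic} once for every SCC.

\begin{notation}
Let $\PP_1,\dots,\PP_k$ be all SCCs of $\DG(\RS)$, numbered such that an edge
from $\PP_j$ to $\PP_{j'}$ implies $j'\le j$. We write $h_i$ for $h_{\PP_i}$. The
\emph{rank} $\rk(t)$ is the largest $i$ with $h_i(t)>0$, and $0$ if there is no
such $i$.
\end{notation}

Suppose that $t\calls s$ via a pair in $\PP_j$. Then
\begin{equation}\label{eq:rank}
\rk(s)\le j\le\rk(t)\;.
\end{equation}
The second inequality follows from~\eqref{eq:call}. For the first, note that
$s^\sharp$ is an instance of the right-hand side of that pair. So $h_{j'}(s)>0$
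implies that there is an edge from $\PP_j$ to $\PP_{j'}$.

\begin{lemma}\label{lem:dg}
Let $g$ be weakly increasing with $h_i(t)\le g(\nu(t))$ for all $i$ and $t$.
Define
\[
G_0:=E^K\qquad\text{and}\qquad G_i(x):=G_{i-1}^{K^{g(x)}}(x)\quad(1\le i\le k)\;.
\]
Then $\Dc_\RS(n)\le G_k^n(0)$. In particular, $\Dc_\RS$ is primitive recursive
in $g$.
\end{lemma}

\begin{proof}
All $G_i$ are admissible, as $g$ is weakly increasing. We show by induction on
$i$ that $G_i$ controls every term of rank at most $i$. A term of rank $0$ calls
no term, so the case $i=0$ is Lemma~\ref{lem:main} with $F=E$.

Let $i>0$ and $F:=G_{i-1}$. Since $h_i(t)\le g(\nu(t))$, it suffices to show that
$F^{K^{h_i(t)}}$ controls every term $t$ of rank at most $i$. We use a side
induction on $h_i(t)$. If $h_i(t)=0$, then $\rk(t)<i$, and so $F$ controls $t$.
Otherwise, let $t\calls s$ via a pair in $\PP_j$. By~\eqref{eq:rank},
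$\rk(s)\le j\le i$. Moreover $h_i(s)<h_i(t)$: for $j=i$ this
is~\eqref{eq:call}, and for $j<i$ we have $h_i(s)=0$. Thus $F^{K^{h_i(t)-1}}$
controls every term called by $t$, and $F^{K^{h_i(t)}}$ controls $t$ by
Lemma~\ref{lem:main}.

Hence $G_k$ controls all terms, and Lemma~\ref{lem:dc} gives the bound. Finally,
$(p,x)\mapsto G^p(x)$ arises from $G$ by a single primitive recursion, and $k$ is
fixed. So $n\mapsto G_k^n(0)$ is primitive recursive in $g$.
\end{proof}

\begin{theorem}\label{thm:dg}
Let $f$ be weakly increasing with $\dht(t^\sharp,\to_{\PP/\RS})\le f(|t|)$ for
all nontrivial SCCs $\PP$ of $\DG(\RS)$ and all terms $t$. Then $\Dc_\RS$ is
primitive recursive in $f$.
\end{theorem}

\begin{proof}
By~\eqref{eq:size}, Lemma~\ref{lem:dg} applies to $g(x):=1+f(E^{x+2}(0))$. The
summand $1$ takes care of the trivial SCCs.
\end{proof}

The two refinements can be combined at no extra cost.

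\begin{corollary}
Let $f$ be weakly increasing with
$\dht(t^\sharp,\to_{\PP/(\U(\PP)\cup\Ce)})\le f(|t|)$ for all nontrivial SCCs
$\PP$ and all terms $t$ over $\FS\cup\{\m c\}$. Then $\Dc_\RS$ is primitive
recursive in $f$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:ur}, Lemma~\ref{lem:dg} applies to $g(x):=1+f(S(x))$.
\end{proof}

Theorem~\ref{thm:dg} is essentially optimal: already for $f(n)=n$, every
primitive recursive function is exceeded by some TRS that satisfies its
hypothesis. For completeness we verify this for the family used in~\cite{MS11},
which adapts a system and an argument of Hofbauer~\cite{H92b}.

\begin{example}
For $\ell\ge2$, let $\RS(\ell)$ have a constant $\m e$ and the rules
\begin{align*}
\m i(x)\circ_j(y\circ_{j-1}z)&\to x\circ_j(\m i(\m i(y))\circ_{j-1}z)
&&(2\le j\le\ell)\;,\\
\m i(x)\circ_j(y\circ_{j-1}(z\circ_{j-2}w))&\to
x\circ_j(z\circ_{j-1}(y\circ_{j-2}w))&&(3\le j\le\ell)\;.
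\end{align*}
No dependency pair raises the index of the root symbol. So the pairs in
nontrivial SCCs preserve it, and they have the form
$\m i(x)\circ_j^\sharp v\to x\circ_j^\sharp v'$. Interpret $\m i$ as the
successor, $\circ_j^\sharp$ as the first projection, and all other symbols as
zero. This shows that $\RS(\ell)$ terminates and that we may take $f(n)=n$.

Represent the tuple $(n_\ell,\dots,n_1)$ by the term
$\m i^{n_\ell}(\m e)\circ_\ell(\cdots(\m i^{n_1}(\m e)\circ_1\m e)\cdots)$. On
consecutive entries the rules perform the moves $(p+1,q)\to(p,q+2)$ and
$(p+1,q,q')\to(p,q',q)$. Let $A_1(n):=2n$ and $A_{j+1}(n):=A_j^n(1)$, so that
$A_j(1)=2$. Writing $\mathbf 0_j$ for $j$ zeros, we claim that
\[
(n,\mathbf 0_j)\to^*(0,A_j(n),\mathbf 0_{j-1})\qquad\text{for all }n,j\ge1\;.
\]
For $j=1$, make the first move $n$ times. For $j+1$, begin with
$(n,0,\mathbf 0_j)\to(n-1,2,\mathbf 0_j)$. Then apply $n-1$ times the derivation
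\[
(p+1,q,\mathbf 0_j)\to^*(p+1,0,A_j(q),\mathbf 0_{j-1})\to(p,A_j(q),\mathbf 0_j)\;,
\]
whose first part is the induction hypothesis. This ends with the second entry
$A_j^{n-1}(2)=A_{j+1}(n)$, as claimed. A move raises the sum of the entries by at
most one, and therefore
\[
\Dc_{\RS(\ell)}(n+2\ell+1)\ge A_{\ell-1}(n)-n\;.
\]
Every primitive recursive function is eventually dominated by one of the
Ackermann branches $A_j$, see~\cite{R84}. Given an increasing primitive recursive
$\varphi$, choose $\ell$ such that $A_{\ell-1}(n)>\varphi(2n)+n$ for large $n$.
Then $\Dc_{\RS(\ell)}$ eventually exceeds $\varphi$.
\end{example}

\section{Conclusion}\label{sec:concl}

The upper bounds of Moser and Schnabl all follow from Lemma~\ref{lem:main}: each
dependency pair step costs a $K$-fold iteration of the controlling function. For
the basic method the iterated function is linear. This gives a double exponential
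bound for terms and a single exponential bound for strings, and in both cases the
number of exponentials is optimal. Usable rules make the number of iterations
depend on the derivation heights of the arguments. Dependency graphs repeat this
effect once for each SCC.

As in~\cite{MS11}, it follows that these forms of the dependency pair method do
not lead out of the primitive recursive or the multiply recursive functions if
the bound $f$ lies in the respective class. We have not considered the full
dependency pair framework, whose derivational complexity is the subject
of~\cite{MS11b}. Since Lemma~\ref{lem:main} makes no assumption on how the calls
are shown to terminate, it may be of use there as well.

\end{document}
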